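\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}\newcommand{\cO}{\mathcal O}\newcommand{\cC}{\mathcal C}
\newcommand{\bM}{\mathbf M}
\newcommand{\NE}{\overline{\operatorname{NE}}_1}
\newcommand{\NM}{\overline{\operatorname{NM}}_1}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\DeclareMathOperator{\Amp}{Amp}\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\mult}{mult}
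\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Sym}{Sym}

\title{\bfseries Negative Faces of the Nef-Curve Cone\\ for Log Canonical Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
Let $L$ be the adjoint divisor of a complex projective generalized log canonical pair. We show that every $L$-negative face of $\NE(X)_{L\ge0}+\NM(X)$ is cut out by a pseudoeffective divisor $L+A$ with $A$ ample, is rational polyhedral, and contains no accumulation point of extremal rays. Hence every negative extremal ray is isolated and comes from a Mori fibre space. This strengthens Wu's exact formula for dlt pairs and extends it to generalized log canonical pairs. We also show that the accumulation statement in Batyrev's conjecture fails for log smooth plt threefolds, and that the formula fails beyond the log canonical range.
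\end{abstract}
\medskip\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 14E30; Secondary 14C20, 14J45, 14M22.
\par\noindent\textbf{Keywords.}
Nef-curve cone; log canonical pair; generalized pair; Mori fibre space; Batyrev's conjecture.

\section{Introduction}\label{sec:intro}

For a normal complex projective variety $X$, let $\NE(X)\subset N_1(X)$ be the Mori cone, and let $\NM(X)$ be the dual of the pseudoeffective cone $\Eff(X)\subset N^1(X)$. Given $L\in N^1(X)$, set
\[
B_L(X)=\NE(X)_{L\ge0},\qquad \cC_L(X)=B_L(X)+\NM(X).
\]
A face of $\cC_L(X)$ is \emph{negative} if $L$ is negative on all its nonzero elements. Batyrev \cite{Batyrev92} proposed that, for the adjoint divisor of a klt pair, the negative part of $\cC_L(X)$ behaves like that of the Mori cone, with Mori fibre spaces in the role of extremal contractions. The cone theorem for $\NE(X)$ holds for all log canonical (lc) pairs \cite{Fujino11}, so one is led to ask the following.

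\begin{question}\label{que:main}
Let $(X,\Delta)$ be a projective lc pair and put $L=K_X+\Delta$.
\begin{enumerate}
\item[(a)] Is $\cC_L(X)$ generated, without closure, by $B_L(X)$ and countably many movable rational curves?
\item[(b)] Does every negative extremal ray come from a Mori fibre space? More generally, is every negative face cut out by a supporting divisor $L+A$ with $A$ ample?
\item[(c)] Do the negative extremal rays accumulate only on $L^\perp$?
\end{enumerate}
\end{question}

Araujo \cite{Araujo10} proved for $\Q$-factorial klt pairs that Mori fibre spaces generate the cone together with $B_L(X)$, up to closure. Lehmann \cite{Lehmann12} treated dlt pairs, again up to closure, and attached a contraction to each negative face that has a supporting divisor as in (b). For klt pairs, Das \cite{Das20} removed the closure and settled (c) by means of the boundedness of Fano varieties. Xu's theorem \cite{Xu26} makes the generators rational. Most recently Wu \cite[Theorem~1.2]{Wu26} proved (a) for dlt pairs, answering a question of Cascini. Part (a) for ordinary lc pairs follows from this by pushing forward from a dlt model.

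Wu's proof distinguishes the rays that survive small perturbations of $L$ from the \emph{limiting} rays, which do not. The former come from Mori fibre spaces. On a limiting ray, a rational curve is found by induction on the dimension. This leaves (b) and (c) open, already for dlt pairs. We answer both, allowing also an arbitrary nef $\R$-divisor as the nef part of a generalized pair. By a \emph{$\Q$-factorial model} we mean a projective birational morphism $q:Y\to X$ such that $Y$ is $\Q$-factorial and klt and the crepant boundary on $Y$ is effective. Such models always exist; see Section~\ref{subsec:rays} for this and for the definition of a Mori fibre ray.

\begin{theorem}[Negative faces for generalized lc pairs]\label{thm:main}
Let $(X,\Delta,\bM)$ be a complex projective generalized lc pair, put $L=K_X+\Delta+\bM_X$, and fix a $\Q$-factorial model $q:Y\to X$. Let $F$ be a nonzero negative face of $\cC_L(X)$.
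\begin{enumerate}
\item[(1)] There is an ample $\R$-divisor $A$ such that $L+A$ is pseudoeffective and
\[
F=\cC_L(X)\cap(L+A)^\perp.
\]
\item[(2)] The cone $F$ is rational polyhedral. Some neighbourhood of $F\setminus\{0\}$ meets no extremal ray of $\NM(X)$ other than those of $F$. In particular, every negative extremal ray of $\cC_L(X)$ is isolated.
\item[(3)] Every extremal ray of $F$ is the pushforward of a Mori fibre ray of $Y$, and is generated by a movable rational curve. If $q$ is small, the normalization of this curve can be taken free in $X_{\rm sm}$.
\end{enumerate}
Consequently, if $C_i$ are such generators of the at most countably many negative extremal rays, then, with no closure,
\begin{equation}\label{eq:exact}
\NE(X)_{L\ge0}+\NM(X)=\NE(X)_{L\ge0}+\sum_i\R_{\ge0}[C_i].
\end{equation}
\end{theorem}

A dlt pair has a small $\Q$-factorial model, so the theorem contains \cite[Theorem~1.2]{Wu26}. For lc pairs one cannot ask for curves in $X_{\rm sm}$, as the cone over an elliptic curve shows. By (1), $F$ is a negative face of $\cC_{L'}(X)$ for every $L'$ close to $L$. Thus \emph{limiting rays do not exist}. Part (1) also shows that the extra hypothesis in Lehmann's contraction theorem \cite[Theorem~1.4]{Lehmann12} always holds.

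Although each negative ray is isolated, part (c) of Question~\ref{que:main} has a negative answer. The hypothesis on singularities cannot be weakened either.

\begin{theorem}[Accumulation and sharpness]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(1)] For a generalized lc surface, the negative extremal rays accumulate only on $L^\perp$.
\item[(2)] In each dimension $n\ge3$ there are a smooth projective variety $X$ and a smooth prime divisor $\Delta$ with the following properties. The divisor $-L=-(K_X+\Delta)$ is big and semiample, $\cC_L(X)$ has infinitely many negative extremal rays, and $L$ is negative on every limit of these rays.
\item[(3)] For $0<\epsilon<1/2$ there is a log smooth projective threefold pair $(X,\Delta)$, with coefficients $1$ and $1+\epsilon$, such that $L=K_X+\Delta$ is ample on the non-lc locus and $\cC_L(X)$ has uncountably many negative extremal rays. So \eqref{eq:exact} fails, even if the curves in the non-lc locus are added to both sides.
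\end{enumerate}
\end{theorem}

The main point is a linear estimate: if $\alpha$ lies in a negative face, then every pseudoeffective class $D$ is within distance $O(D\cdot\alpha)$ of $\Eff(X)\cap\alpha^\perp$. To prove it we take the finest fibration contracting a suitable lift of $\alpha$, and show that $\alpha$ controls the degrees of divisors on its fibres. Two ideas are taken from \cite{Wu26}. One is to add up semiample divisors of summable degree on a tower of models and play them against the boundedness of Fano varieties. The other is to build a mobile divisor from two nearby prime divisors. Wu's theorem itself is not used, and \cite{Xu26} is needed only to make the generators rational and free.

Section~\ref{sec:inputs} collects the facts on Mori fibre spaces and chains of curves. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}.

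\section{Mori fibre spaces and chains of curves}\label{sec:inputs}

We work over $\C$. A \emph{covering family} is an irreducible family of integral curves that dominates the variety; its members are called \emph{movable}. A \emph{fibration} is a dominant rational map to a projective variety with irreducible general fibre, possibly birational or constant. Up to birational equivalence of the base, fibrations of $X$ correspond to the fields between $\C$ and $\C(X)$ that are algebraically closed in $\C(X)$. Any chain of such fields is finite.

\subsection{Generalized pairs and Mori fibre rays}\label{subsec:rays}

A generalized pair $(X,\Delta,\bM)$ \cite{BZ16} consists of a normal projective variety $X$, an effective $\R$-divisor $\Delta$, and the b-divisor $\bM$ of a nef $\R$-Cartier divisor on some birational model, such that $L=K_X+\Delta+\bM_X$ is $\R$-Cartier. For a birational morphism $\pi:W\to X$, the crepant boundary is defined by $K_W+\Delta_W+\bM_W=\pi^*L$. The pair is lc if all coefficients of all $\Delta_W$ are at most one. A $\Q$-factorial generalized dlt model \cite[Section~2.13]{Birkar19} is then a $\Q$-factorial model in our sense. If $X$ underlies a klt pair, one can use a small $\Q$-factorialization \cite{BCHM10}. If $X$ is $\Q$-factorial and klt, one can use $X$ itself.

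We need three elementary facts about cones. Birational pushforward maps $\NM(W)$ onto $\NM(X)$ \cite[Lemma~2.1]{Lehmann12}. A sum of two closed subcones of $\NE(X)$ is closed and contains no line, so it is the sum of its extremal rays. Finally, by Kleiman's criterion,
\begin{equation}\label{eq:dual}
B_L(X)\ \text{ is the dual of the open convex cone }\ \Amp(X)+\R_{\ge0}L.
\end{equation}

\paragraph{Mori fibre rays.}
Let $q:Y\to X$ be a $\Q$-factorial model and $L_Y=q^*L$. Suppose that an $L_Y$-MMP $\phi:Y\dashrightarrow Y'$ ends with a Mori fibre space $Y'\to Z'$, where $Y'$ is $\Q$-factorial and klt. The map $\phi^{-1}$ is an open embedding outside a closed subset of codimension at least two. Curves in fibres that avoid this subset have proportional transforms on $Y$. They span a ray of $\NM(Y)$, which we call a \emph{Mori fibre ray}.

This ray has a free rational generator, as explained in \cite[Section~2.1]{Wu26}. Indeed, every klt Fano variety of positive dimension carries a free rational curve in its smooth locus \cite[Theorem~1.1]{Xu26}. Apply this to a general fibre. The normal bundle of the fibre is trivial along the curve, so the curve is free in $Y'_{\rm sm}$. A general deformation avoids any given closed subset of codimension at least two \cite[II.3.7]{Kollar96}. It therefore gives a free curve in $Y_{\rm sm}$, and in $X_{\rm sm}$ if $q$ is small.

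The next lemma is the standard argument of \cite{Araujo10,Lehmann12}.

\begin{lemma}\label{lem:scaling}
Let $A$ be an ample $\R$-divisor on $Y$ such that $L_Y+A$ is pseudoeffective and $R=\NM(Y)\cap(L_Y+A)^\perp$ is a ray. Then $R$ is the Mori fibre ray of an $L_Y$-MMP with scaling of $A$.
\end{lemma}
\begin{proof}
For small $\epsilon>0$ the generalized pair $(Y,(1-\epsilon)\Delta_Y,(1-\epsilon)\bM)$ is klt, and $A'=\frac12A+\epsilon(\Delta_Y+\bM_Y)$ is ample. On a high resolution $\mu:W\to Y$, the divisor $(1-\epsilon)\bM_W+\mu^*A'$ is nef and big. Hence $L_Y+\frac12A\sim_\R K_Y+\Gamma$ for a klt pair $(Y,\Gamma)$.

This divisor is negative on $R$, so its MMP with scaling of $A$ ends with a Mori fibre space \cite{BCHM10}, \cite[Section~3]{Araujo10}. Every contracted ray is $A$-positive, and therefore $L_Y$-negative. At the end we have a number $\lambda$ such that $L_Y+\lambda A$ is pseudoeffective and vanishes on the Mori fibre ray $R'$. Intersecting $L_Y+\lambda A$ with $R$ gives $\lambda\ge1$. Intersecting $L_Y+A$ with $R'$ gives $\lambda\le1$. Thus $R'=R$.
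\end{proof}

\subsection{Rational curves of bounded degree}

\begin{lemma}\label{lem:bab}
For $n\ge1$ and $\epsilon>0$ there is a constant $c(n,\epsilon)$ with the following property. Let $W$ be smooth projective of dimension $n$, and let $\Gamma,S\ge0$ be $\R$-divisors with $S$ nef. Assume that $(W,\Gamma+S)$ is $\epsilon$-lc and that $K_W+\Gamma+S$ is not pseudoeffective. Then there are a covering family of rational curves $C$ and a covering family of curves $C_0$ such that
\[
S\cdot C\le c(n,\epsilon),\qquad (K_W+\Gamma+S)\cdot C_0<0,
\]
and every rational function that is constant on a general $C$ is constant on a general $C_0$.
\end{lemma}
\begin{proof}
The $\epsilon$-lc Fano varieties of dimension at most $n$ form a bounded family \cite[Theorem~1.1]{Birkar21}, and they are rationally connected \cite{Zhang06}. After stratifying the base we may assume that the family is polarized by a fixed anticanonical multiple and has a simultaneous resolution. A very free curve on one resolved member deforms to the nearby members. By Noetherian induction, two general points of any such Fano variety lie on a rational curve of anticanonical degree at most some $c(n,\epsilon)$.

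Run a $(K_W+\Gamma+S)$-MMP $\phi:W\dashrightarrow W'$ ending with a Mori fibre space $W'\to Z'$ \cite{BCHM10}. Its general fibre is an $\epsilon$-lc Fano variety. So there is a covering family of rational curves $C'$ in fibres, with $-K_{W'}\cdot C'\le c(n,\epsilon)$, that joins two general points of a general fibre. Let $C$ be the transform of a general $C'$. Since $S$ is nef, the negativity lemma gives the first inequality in
\[
S\cdot C\le\phi_*S\cdot C'<-(K_{W'}+\phi_*\Gamma)\cdot C'\le c(n,\epsilon).
\]
For $C_0$ take the transform of a general complete intersection curve in a general fibre. It lies in the locus where $\phi$ is an isomorphism, so it has negative degree. A function constant on a general $C$ is constant on a general fibre, hence on a general $C_0$.
\end{proof}

\subsection{Quotients by covering families}

Let $\mathscr F$ be a set of covering families on a projective variety $Z$. The rational functions that are constant on a general member of each family form a field that is algebraically closed in $\C(Z)$. The corresponding fibration is the \emph{generic quotient} by $\mathscr F$. The following property goes back to Campana and Koll\'ar; see \cite[Section~IV.4]{Kollar96} and \cite[Section~3]{Lehmann14}.

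\begin{lemma}\label{lem:quotient}
Let $x\in Z$ be very general, and let $y$ be a very general point of the fibre of the generic quotient through $x$. Then there are points $x=x_0,x_1,\dots,x_s=y$ with $s\le\dim Z$, and curves $C_j$ through $x_{j-1}$ and $x_j$, such that each $x_j$ is very general in $Z$ and each $C_j$ is a very general member of a family in $\mathscr F$.
\end{lemma}
\begin{proof}
Shrink each universal curve so that it is smooth over its base and over $Z$. The space of chains $(x_0,C_1,\dots,C_s,x_s)$ of a given type then maps smoothly to $Z$ by each $x_j$, and to the parameter spaces by each $C_j$. Starting with $s=0$, add links one at a time, each time choosing an irreducible component of the space of chains. The closure $R\subset Z\times Z$ of the set of pairs $(x_0,x_s)$ can only grow, because $x_s$ can be specialized to $x_{s-1}$. Add only links that enlarge $R$. After at most $\dim Z$ steps there is no such link.

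Let $V$ be a component of the fibre $R_x$ over a general point $x$. Then $V$ contains every member through a general point of $V$. By smoothness, it contains every member of the shrunken families through any point of $V$. Thus $R_y\subset V$ for general $y\in V$, and equality holds for reasons of dimension. So the rational map $y\mapsto[R_y]$ to the Chow variety contracts general members, and its general fibres are the irreducible varieties $R_y$. A function constant on general members is constant on a general $R_y$. Hence this map is the generic quotient, and a very general chain in the chosen component has the required properties.
\end{proof}

Multiplicities propagate along chains, as in the classical proofs of the boundedness of Fano manifolds (cf.\ \cite[Section~V.2]{Kollar96}). Let $G$ be smooth and projective, and let $\nu:\widetilde C\to C\subset G$ be the normalization of a curve. Embed $\nu^*\Omega_G$ in a sum of copies of a line bundle of degree $\kappa\ge0$. If $C$ is a free rational curve, we may take $\kappa=0$. For every effective $\Q$-divisor $D$ and every $x\in C$,
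\begin{equation}\label{eq:mult}
\mult_xD\le D\cdot C+(1+\kappa)\mult_CD .
\end{equation}
Indeed, we may assume that $D$ is integral. Put $k=\mult_CD$. The $k$-th derivatives of an equation of $D$ define a nonzero section of $\nu^*(\Sym^k\Omega_G\otimes\cO_G(D))$. It vanishes to order at least $\mult_xD-k$ at a point over $x$, and this order is at most $D\cdot C+k\kappa$.

\begin{lemma}\label{lem:chains}
Let $G$ be a smooth projective variety, $x\in G$, and $\mathscr S$ a set of integral curves in $G$. Assume that a very general point is joined to $x$ by a connected chain of curves in $\mathscr S$.
\begin{enumerate}
\item[(1)] If $D_m$ are $\Q$-divisors with $\sup_mD_m\cdot C<\infty$ for each $C\in\mathscr S$, then $\vol(D_m)$ is bounded.
\item[(2)] If a $\Q$-divisor $D\equiv0$ is $\Q$-linearly trivial on the normalization of each $C\in\mathscr S$, then $D\sim_\Q0$.
\end{enumerate}
\end{lemma}
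\begin{proof}
If (1) fails, then along a subsequence there are effective divisors $D_m'\sim_\Q D_m$ with $\mult_xD'_m\to\infty$. Applying \eqref{eq:mult} along a chain gives $\mult_yD_m'\to\infty$ for very general $y$. But a very general point lies on none of the $D'_m$.

For (2), let $P\subset\Alb(G)$ be the abelian subvariety generated by the Jacobians of the curves in $\mathscr S$. The map $G\to\Alb(G)/P$ is constant on chains, so $P=\Alb(G)$. Finitely many curves $C_i$ suffice to generate $P$. Then $\Pic^0(G)\to\prod\Pic^0(\widetilde C_i)$ has finite kernel, and a multiple of $D$ lies in this kernel.
\end{proof}

\section{Proof of the theorem on negative faces}\label{sec:proof}

We keep the notation of Theorem~\ref{thm:main}. Put $n=\dim X$ and fix an ample Cartier divisor $H$ on $X$. Fix norms on the numerical spaces. The letter $c$ denotes positive constants, which may change from line to line.

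If an element of $F$ is written as $b+u$ with $b\in B_L(X)$ and $u\in\NM(X)$, then $b\in F$, so $b=0$. Thus $F$ is a face of $\NM(X)$. Fix $\alpha$ in the relative interior of $F$. The same remark gives
\begin{equation}\label{eq:negative}
0\ne b\in\NE(X),\quad \alpha-b\in\NM(X)\quad\Longrightarrow\quad L\cdot b<0.
\end{equation}
Most of this section is devoted to the following estimate.

\begin{proposition}\label{prop:estimate}
There is a constant $c$ such that
\[
\dist\bigl(D,\Eff(X)\cap\alpha^\perp\bigr)\le c\,D\cdot\alpha\qquad\text{for all }D\in\Eff(X).
\]
\end{proposition}

\subsection{Lifts of the face and null divisors}

From now on a \emph{model} is a birational morphism $\mu:W\to Y$ from a smooth projective variety, and $\pi=q\circ\mu$. Put
\[
F_W=\{u\in\NM(W):\pi_*u\in F\},
\]
and define $F_Y$ in the same way. As $q_*F_Y=F$, there is a class $\beta$ in the relative interior of $F_Y$ with $q_*\beta=\alpha$. Since $Y$ is $\Q$-factorial, the formula $D\cdot\beta_W=\mu_*D\cdot\beta$ defines its numerical pullback $\beta_W\in F_W$. The classes $\beta_W$ are compatible with pushforward and vanish on $\mu$-exceptional divisors.

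A $\Q$-divisor is \emph{mobile} if some positive multiple has a nonempty linear system without fixed components. For each $u\in F_W$ there is a constant $c$ such that
\begin{equation}\label{eq:compare}
D\cdot u\le c\,D\cdot\beta_W\qquad\text{for all mobile }D\text{ on }W.
\end{equation}
Indeed, $D\le\mu^*\mu_*D$, and $c\beta-\mu_*u\in F_Y$ for large $c$.

Call a prime divisor $E\subset W$ \emph{null} if $E\cdot u=0$ for all $u\in F_W$. Let $h:W'\to W$ be a morphism of models. Pushforward maps $F_{W'}$ into $F_W$, so all components of $h^*E$ are null if $E$ is. Numerical pullback maps $F_W$ into $F_{W'}$, so the strict transform of $E$ is not null if $E$ is not. Being null is therefore a property of prime divisors over $X$.

Suppose that $E\subset W$ is not null. Let $\ell$ be a $\pi$-contracted curve, possibly reducible, that has nonnegative degree on all prime divisors other than $E$. Choose $u\in F_W$ with $E\cdot u>0$. Testing against prime divisors shows that
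\begin{equation}\label{eq:slide}
u+t[\ell]\in F_W\qquad\text{for small }t>0 .
\end{equation}
In particular, every null prime divisor has degree zero on $\ell$.

\begin{lemma}\label{lem:null}
If a prime divisor $E$ over $X$ is null, then so is every prime divisor $E_1$ whose centre on $X$ is contained in that of $E$.
\end{lemma}
\begin{proof}
Let $V$ be the centre of $E_1$. If $V$ is a divisor, then $E_1=E$. Otherwise choose a model $W$ that contains $E$ and $E_1$ and on which $\pi^{-1}(V)$ has pure codimension one. Let $E_1,\dots,E_r$ be the components of $\pi^{-1}(V)$ that dominate $V$. For general $x\in V$, the fibre $\pi^{-1}(x)$ is connected, meets $E$, and is the union of the sets $E_{i,x}=E_i\cap\pi^{-1}(x)$. These have pure positive dimension.

A general complete intersection curve $\ell_i\subset E_{i,x}$ has nonnegative degree on all prime divisors other than $E_i$. Its degree is positive on any other divisor among $E,E_1,\dots,E_r$ that meets $E_{i,x}$. By \eqref{eq:slide}, if $E_i$ is not null, then neither is such a divisor. If $E_1$ were not null, connectedness would imply that $E$ is not null.
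\end{proof}

Let $\Lambda_W$ be the space of $\Q$-divisors on $W$ spanned by the null prime divisors and the pullbacks of Cartier divisors on $X$. We have $h^*\Lambda_W\subset\Lambda_{W'}$.

\subsection{The fibration attached to a sequence of divisors}\label{subsec:sequence}

An \emph{admissible sequence} consists of a tower of models $W_0\leftarrow W_1\leftarrow\cdots$ and semiample $\Q$-divisors $S_m$ on $W_m$ such that $S_0$ is big, each $S_{m+1}-S_m$ is semiample, and
\[
\sup_m\,S_m\cdot\beta_{W_m}<\infty .
\]
Here we omit pullbacks from the notation. The $S_m$-degree of a covering family is computed on its strict transform on $W_m$. The \emph{trace} $S_{m,W}$ on any model $W$ is obtained by pulling $S_m$ back to a common model and pushing it forward to $W$. It is mobile, and $S_{m,W}\cdot\beta_W=S_m\cdot\beta_{W_m}$. We fix an admissible sequence in this subsection and the next.

Call a fibration $g:X\dashrightarrow Z$ \emph{tame} if the following hold on every model $W$ on which $g$ is a morphism.
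\begin{enumerate}
\item[(T1)] For a very general fibre $G$, the classes $S_{m,W}|_G$ are bounded in $N^1(G)$.
\item[(T2)] If $D\in\Lambda_W$ is numerically trivial on a very general fibre, then it is $\Q$-linearly trivial on a very general fibre.
\end{enumerate}
Let $d=\dim G$, and suppose that $d>0$. Condition (T1) implies that $\vol(S_{m,W}|_G)$ is bounded. This in turn bounds the smaller number $S_m^d\cdot G$, computed on a common model of $W$ and $W_m$. Conversely, let $H_W$ be ample on $W$ and choose $c$ so that $cS_0-H_W$ is big. Then
\[
H_W^{d-1}\cdot S_{m,W}\cdot G\le c^{d-1}S_m^d\cdot G,
\]
and effective classes of bounded degree are bounded. So the three conditions are equivalent, and (T1) does not depend on $W$. Condition (T2) descends from higher models to lower ones. Tameness can therefore be checked on sufficiently high models, and depends only on the field $\C(Z)$.

\begin{lemma}\label{lem:rc}
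There is a tame fibration $g_0:X\dashrightarrow Z_0$ with the following property. For each $N$ and all sufficiently large $m$, depending on $N$, it contracts the general member of every covering family of rational curves of $S_m$-degree at most $N$.
\end{lemma}
\begin{proof}
Let $k_{N,m}\subset\C(X)$ be the field of the generic quotient by all covering families of rational curves of $S_m$-degree at most $N$. These fields increase with $m$, so $k_{N,m}$ equals a fixed field $k_N$ for $m\gg0$. The fields $k_N$ decrease with $N$, so $k_N=k_{N_0}$ for some $N_0$ and all $N\ge N_0$. Let $g_0$ be defined by $k_{N_0}$. It has the stated contraction property.

Fix $m$ with $k_{N_0,m}=k_{N_0}$, and a model dominating $W_m$ on which $g_0$ is a morphism. Let $G$ be the fibre through a very general point $x$. By Lemma~\ref{lem:quotient}, a very general point of $G$ is joined to $x$ by at most $n$ rational curves of $S_m$-degree at most $N_0$. They are general members of covering families, so they are free. They are also free in $G$, whose normal bundle is trivial. By \eqref{eq:mult} with $\kappa=0$, every effective $D\sim_\Q S_m|_G$ satisfies $\mult_xD\le nN_0$. Hence $S_m^d\cdot G\le(nN_0)^d$, which gives (T1). Condition (T2) follows from Lemma~\ref{lem:chains}(2).
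\end{proof}

The next step enlarges the fibres so as to control the lc centres.

\begin{lemma}\label{lem:enlarge}
There is a tame fibration $g:X\dashrightarrow Z$ with $\C(Z)\subset\C(Z_0)$ and the following property. If a prime divisor $E$ over $X$ dominates $Z$ and is not null, then $g$ is defined at the generic point of the centre of $E$ on $X$.
\end{lemma}
\begin{proof}
Among the tame fibrations with $\C(Z)\subset\C(Z_0)$, choose $g$ with $\dim Z$ minimal. Suppose that the property fails for $E$, and let $V\subset X$ be its centre. Let $X'\subset X\times Z$ be the closure of the graph of $g$. By Zariski's main theorem, the fibres of $X'\to X$ over $V$ have no isolated points. Choose an irreducible component $V'$ of the preimage of $V$ that contains the centre of $E$ on $X'$. Then $V'$ dominates $Z$, and it dominates $V$ with fibres of positive dimension.

Take a model $W$ that dominates $X'$ and contains a prime divisor $E'$ mapping onto $V'$. By Lemma~\ref{lem:null}, $E'$ is not null. General complete intersection curves in the components of general fibres of $E'\to V$ form a family of $\pi$-contracted curves $\ell$ covering $E'$. Their images $g(\ell)$ form a covering family on $Z$. Let $Z\dashrightarrow Z_1$ be its generic quotient and $g_1:X\dashrightarrow Z_1$ the composite. Then $\dim Z_1<\dim Z$. We obtain a contradiction by showing that $g_1$ is tame.

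Replace $W$ by any higher model on which $g_1$ is a morphism, and replace $E'$ and $\ell$ by their strict transforms. Then \eqref{eq:slide} applies to $\ell$. Together with \eqref{eq:compare} it gives
\[
t\,S_{m,W}\cdot\ell\le S_{m,W}\cdot(u+t[\ell])\le c\,S_{m,W}\cdot\beta_W ,
\]
so $S_{m,W}\cdot\ell$ is bounded. A null prime divisor differs from $E'$ and has degree zero on $\ell$, so it is disjoint from a general $\ell$. Hence each $D\in\Lambda_W$ is $\Q$-linearly trivial on a general $\ell$.

Let $G_1$ be a very general fibre of $g_1$. By Lemma~\ref{lem:quotient}, two very general points of $G_1$ are joined by a chain made of very general curves $\ell$ and curves in very general fibres of $g$. The divisors $S_{m,W}$ have bounded degree on each curve of the second kind, since $g$ satisfies (T1). So Lemma~\ref{lem:chains}(1) gives (T1) for $g_1$. If $D\in\Lambda_W$ is numerically trivial on $G_1$, then it is $\Q$-linearly trivial on the curves of the second kind, since $g$ satisfies (T2). So Lemma~\ref{lem:chains}(2) gives (T2) for $g_1$.
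\end{proof}

\subsection{Contracting the lifted class}

Let $g:X\dashrightarrow Z$ be as in Lemma~\ref{lem:enlarge}, and let $A_Z$ be an ample Cartier divisor on $Z$.

\begin{lemma}\label{lem:split}
Let $W$ be a model on which $g$ is a morphism. Let $T=K_W+\Theta+M$, where $\Theta\ge0$, the pair $(W,\Theta)$ is lc, and $M$ is nef. Then
\[
\beta_W=b+u\qquad\text{with}\quad b\in B_T(W),\quad u\in\NM(W),\quad g_*u=0 .
\]
\end{lemma}
\begin{proof}
Put $\mathcal V=\{u\in\NM(W):g_*u=0\}$, and suppose that $\beta_W$ lies outside the closed cone $B_T(W)+\mathcal V$. Separate them by a divisor class and add a small ample class to it. By \eqref{eq:dual}, we get a class $sT+A$, with $s\ge0$ and $A$ ample, that is nonnegative on $\mathcal V$ and negative on $\beta_W$. Clearly $s>0$. Absorbing $M$ and a small multiple of $\Theta$ into $A/s$, we obtain a klt pair $(W,\Gamma)$ such that
\begin{equation}\label{eq:separator}
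K_W+\Gamma\ \text{ is nonnegative on }\mathcal V,\qquad (K_W+\Gamma)\cdot\beta_W<0 .
\end{equation}
This pair is $\epsilon$-lc for some $0<\epsilon\le1/2$. Choose a rational $\eta>0$ with
\[
(K_W+\Gamma)\cdot\beta_W+\eta\sup_mS_m\cdot\beta_{W_m}<0 .
\]
Then choose $m$ so large that Lemma~\ref{lem:rc} applies with $N=c(n,\epsilon)/\eta$.

Let $h:\widetilde W\to W$ be a log resolution of $(W,\Gamma)$ dominating $W_m$. Write
\[
K_{\widetilde W}+\widetilde\Gamma=h^*(K_W+\Gamma)+\widetilde E,
\]
where $\widetilde\Gamma$ and $\widetilde E$ are effective without common components. The divisor $\widetilde E$ is $h$-exceptional. For a general effective $S\sim_\Q\eta S_m$ with small coefficients, $(\widetilde W,\widetilde\Gamma+S)$ is log smooth with coefficients at most $1-\epsilon$, so it is $\epsilon$-lc. Its adjoint divisor is negative on $\beta_{\widetilde W}$ by the choice of $\eta$, so it is not pseudoeffective.

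Take $C$ and $C_0$ from Lemma~\ref{lem:bab}. Then $S_m\cdot C\le N$. The functions in $\C(Z)\subset\C(Z_0)$ are thus constant on a general $C$, and hence on a general $C_0$. So $h_*[C_0]\in\mathcal V$. Now \eqref{eq:separator} gives $(K_{\widetilde W}+\widetilde\Gamma+S)\cdot C_0\ge0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:vertical}
On every model $W$ on which $g$ is a morphism, $g_*\beta_W=0$.
\end{proposition}
\begin{proof}
It is enough to treat one model. Let $U\subset X$ be the domain of definition of $g$. Choose a model $W'$ on which $g$ is a morphism, $\bM$ descends, and $\Delta_{W'}$ has simple normal crossings (snc) support. Let $\Xi\subset W'$ be the union of those lc centres of $(W',\Delta_{W'})$ whose image in $X$ misses $U$. If such a centre dominates $Z$, the divisor obtained by blowing it up is null, by Lemma~\ref{lem:enlarge}. By Lemma~\ref{lem:null}, every prime divisor with centre in $\Xi$ is therefore null or vertical over $Z$.

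Choose $h:W\to W'$ such that $h^{-1}(\Xi)$ is a divisor whose union with the support of $\Delta_W$ is snc. Write $\Delta_W=\Theta-\Theta'$ with $\Theta$ and $\Theta'$ effective without common components. Then $\Theta'$ is $\mu$-exceptional, because $\Delta_Y\ge0$. Put
\[
T=K_W+\Theta+\bM_W=\pi^*L+\Theta'.
\]
Suppose that $\beta_W=b+u$ with $b\in\NE(W)$ and $u\in\NM(W)$. Then $\Theta'\cdot b=-\Theta'\cdot u\le0$, so \eqref{eq:negative} gives
\begin{equation}\label{eq:Tb}
T\cdot b\le0,\quad\text{with equality only if }\pi_*b=0 .
\end{equation}

We now perturb $T$. Let $J$ be the sum of the components of $\lfloor\Theta\rfloor$ contained in $h^{-1}(\Xi)$. By the snc condition, no lc centre of $(W,\Theta-J)$ lies in $h^{-1}(\Xi)$. Each of these centres maps onto an lc centre of $(W',\Delta_{W'})$, and so meets $\pi^{-1}(U)$. For $k\gg0$ the sheaf $\pi_*\cO_W(-g^*A_Z)\otimes\cO_X(kH)$ is globally generated, so $|k\pi^*H-g^*A_Z|$ has no base points over $U$. A general member $D$ contains no lc centre of $(W,\Theta-J)$. Thus $(W,\Theta-J+\delta D)$ is lc for some $\delta>0$.

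Put $P=\delta D-J$. For $0<t\le1$, the divisor $\Theta+tP$ is effective and $(W,\Theta+tP)$ is lc. Lemma~\ref{lem:split} gives $\beta_W=b_t+u_t$ with $(T+tP)\cdot b_t\ge0$ and $g_*u_t=0$. By \eqref{eq:Tb}, we have $P\cdot b_t\ge0$. The classes $b_t$ and $u_t$ are bounded. Passing to a limit as $t\to0$, we obtain $b\in\NE(W)$ and $u\in\NM(W)$ with
\[
\beta_W=b+u,\qquad T\cdot b\ge0,\qquad P\cdot b\ge0,\qquad g_*u=0 .
\]
By \eqref{eq:Tb} again, $\pi_*b=0$, and so $u\in F_W$. Null divisors vanish on $u$. So do vertical prime divisors, since they are components of pullbacks of effective Cartier divisors on $Z$. Hence $J\cdot b=J\cdot\beta_W\ge0$, and
\[
0\le P\cdot b\le\delta D\cdot b=-\delta\,g^*A_Z\cdot b=-\delta\,g^*A_Z\cdot\beta_W .
\]
As $g_*\beta_W\in\NE(Z)$ and $A_Z$ is ample, $g_*\beta_W=0$.
\end{proof}

\subsection{The linear estimate}

We now let the admissible sequence vary. Consider the fibrations $f:X\dashrightarrow Z$ with $f_*\beta_W=0$ on a model where $f$ is a morphism; the constant map is one of them. This condition depends only on $\C(Z)$, because $\beta_W$ is nef and a birational pullback of an ample divisor is big. Choose such an $f$ with $\dim Z$ maximal.

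By flattening and resolution, we may arrange that $Z$ is smooth, that $f:W\to Z$ is a morphism, and that every \emph{$f$-exceptional} prime divisor is $\mu$-exceptional. Here $f$-exceptional means that the image in $Z$ has codimension at least two. Fix very ample divisors $H_W$ on $W$ and $A_Z$ on $Z$. Let $G$ be a very general fibre. Its dimension $d$ is positive, since $\beta_W\ne0$. Put
\[
\deg D=D\cdot H_W^{d-1}\cdot G ,
\]
and fix $\gamma$ in the relative interior of $F_W$. By \eqref{eq:compare}, $f^*A_Z$ vanishes on $F_W$. So all vertical prime divisors are null.

\begin{lemma}\label{lem:degree}
The fibration $f$ satisfies \textup{(T2)}. Moreover, there is a constant $c$ such that $\deg E\le c\,E\cdot\gamma$ for every prime divisor $E\subset W$ that is not null.
\end{lemma}
\begin{proof}
Let $D_1,D_2,\dots$ be mobile $\Q$-divisors on $W$ with $D_j\cdot\beta_W\le2^{-j}$. Resolving base loci successively, we get a tower of models over $W$ and semiample $\Q$-divisors $P_j$ with trace $D_j$ on $W$. The sequence
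\[
S_m=H_W+mf^*A_Z+P_1+\dots+P_m
\]
is admissible. Let $g$ be the tame fibration that Lemma~\ref{lem:enlarge} attaches to it. By (T1), $f^*A_Z$ is numerically trivial on a very general fibre of $g$, so $f$ factors rationally through $g$. By Proposition~\ref{prop:vertical} and the maximality of $\dim Z$, the two fibrations are birationally equivalent. Thus $f$ is tame for this sequence.

Taking all $D_j=0$ proves (T2). In general, (T1) gives $\sum_j\deg D_j<\infty$. It follows that there is a constant $c$ with
\begin{equation}\label{eq:mobile}
\deg D\le c\,D\cdot\beta_W\qquad\text{for all mobile }D,
\end{equation}
for otherwise we could choose the $D_j$ with $\deg D_j\ge1$.

We claim that an inequality of this form holds for all but finitely many prime divisors. The argument is a relative version of one in \cite[Lemma~3.1]{Wu26}. If the claim fails, there are distinct horizontal primes $E_k$ such that $e_k=E_k/\deg E_k$ satisfies $e_k\cdot\beta_W\to0$. We may assume that $e_k|_G$ converges in $N^1(G)$. Fix a rational $\eta>0$. For large $i\ne j$, the divisor $e_i-e_j+\eta H_W$ is ample on $G$. After adding $af^*A_Z$ with $a\gg0$, its stable base locus is vertical. The two expressions
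\[
e_i+(\eta H_W+af^*A_Z)=e_j+(e_i-e_j+\eta H_W+af^*A_Z)
\]
show that this divisor is mobile: the first excludes every fixed component except $E_i$, and the second excludes $E_i$. By \eqref{eq:mobile}, $1\le c\,(e_i+\eta H_W)\cdot\beta_W$. This is false for small $\eta$ and large $i$, which proves the claim.

Finally, $c\gamma-\beta_W$ is nef for large $c$, and $E\cdot\gamma>0$ whenever $E$ is not null. So we may replace $\beta_W$ by $\gamma$ and enlarge the constant to cover the remaining primes.
\end{proof}

Let $\Psi\subset N^1(Y)$ be the closed convex cone generated by the prime divisors of degree zero on $\beta$. It vanishes on $F_Y$. These primes are exactly the null prime divisors on $Y$, and all components of their pullbacks to $W$ are null. Put $\Lambda=q^*N^1(X)+\operatorname{span}\Psi$. The next lemma can be seen as a quantitative form of Lehmann's theorem on pseudoeffective divisors that are numerically trivial on general fibres \cite[Theorem~1.3]{Lehmann15}.

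\begin{lemma}\label{lem:estimateY}
There is a constant $c$ such that $\dist(D,\Psi)\le c\,D\cdot\beta$ for all $D\in\Lambda\cap\Eff(Y)$.
\end{lemma}
\begin{proof}
The subspace $\Lambda$ is rational and contains the big class $q^*H$. By continuity, we may assume that $D$ is an effective $\Q$-divisor with $\mu^*D\in\Lambda_W$. Put $\delta=D\cdot\beta$. The constants in $O(\delta)$ below do not depend on $D$.

Let $D'\in\Lambda_W$ be obtained from $\mu^*D$ by removing the null components. Then $D-\mu_*D'\in\Psi$, so it suffices to show that $\dist(\mu_*D',\Psi)=O(\delta)$. All components of $D'$ are horizontal. Lemma~\ref{lem:degree} gives
\[
\deg D'\le c\,D\cdot\mu_*\gamma=O(\delta),
\]
so $D'|_G$ has norm $O(\delta)$. Consider the restriction map to $N^1(G)$ from the real span of the classes of $\Lambda_W$. It is defined over $\Q$. A $\Q$-divisor that is $\Q$-linearly trivial on a very general fibre is $\Q$-linearly equivalent to a vertical one. So, by (T2), the kernel is spanned by vertical divisors. Hence
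\begin{equation}\label{eq:almost}
[D']=[P]+O(\delta)\quad\text{in }N^1(W)
\end{equation}
for some vertical $\R$-divisor $P$.

We next compare $P$ with a pullback. Only finitely many prime divisors $Q\subset Z$ are the image of more than one prime divisor of $W$. Fix such a $Q$. Let $E_1,\dots,E_r$ be the primes with image $Q$, let $m_i$ be their multiplicities in $f^*Q$, and let $v_im_i$ be their coefficients in $P$. Let $\ell_i$ be a complete intersection curve in a general fibre of $E_i\to Q$. We have $\sum_jm_jE_j\cdot\ell_i=0$, and all other vertical primes have degree zero on $\ell_i$. Since $D'\cdot\ell_i\ge0$, equation \eqref{eq:almost} gives
\begin{equation}\label{eq:zariski}
\sum_{j\ne i}(v_j-v_i)\,m_jE_j\cdot\ell_i=P\cdot\ell_i\ge-c\delta\qquad(1\le i\le r).
\end{equation}
For $j\ne i$ the number $E_j\cdot\ell_i$ is nonnegative, and it is positive if $E_i$ and $E_j$ meet over the generic point of $Q$. The fibres of $f$ are connected. So, if the $v_i$ are not all equal, the left side of \eqref{eq:zariski} is negative for some $i$ with $v_i$ maximal. By homogeneity and compactness of the unit sphere in $\R^r/\R(1,\dots,1)$, it follows that $v_i-v_j=O(\delta)$ for all $i,j$. Consequently
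\begin{equation}\label{eq:pullback}
[D']=[f^*P_Z+P']+O(\delta),
\end{equation}
where $P_Z$ is an $\R$-divisor on $Z$ and $P'$ is $f$-exceptional.

Define a linear map $\theta:N^1(W)\to N^1(Z)$ by $\theta(\xi)=f_*(\xi\cdot H_W^d)/(H_W^d\cdot G)$. It sends effective classes to effective classes, $f^*P_Z$ to $P_Z$, and $P'$ to zero. Applying it to \eqref{eq:pullback} gives $[P_Z]=\theta(D')+O(\delta)$. Since $\mu_*P'=0$, we conclude that
\[
[\mu_*D']=\mu_*f^*\theta(D')+O(\delta).
\]
The first term on the right is effective and has degree zero on $\beta$. So it lies in $\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
We first show that $q^*N^1(X)$ meets the relative interior of $\Psi$. If it does not, there is a linear form $v$ on $\Lambda$ that vanishes on $q^*N^1(X)$ and is positive on the relative interior of $\Psi$ \cite[Theorem~11.2]{Rockafellar70}. By Lemma~\ref{lem:estimateY}, $\beta+tv$ is nonnegative on $\Lambda\cap\Eff(Y)$ for small $t>0$. As $\Lambda$ contains an interior point of $\Eff(Y)$, the Hahn--Banach theorem extends this form to a class $\beta'\in\NM(Y)$. Then $q_*\beta'=\alpha$, so $\beta'\in F_Y$. Hence $\beta'$ vanishes on $\Psi$, and so does $v$, a contradiction.

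Choose $D^\circ\in N^1(X)$ with $q^*D^\circ$ in the relative interior of $\Psi$. Let $D\in\Eff(X)$ and $\delta=D\cdot\alpha$. By Lemma~\ref{lem:estimateY}, $q^*D$ is within $O(\delta)$ of $\Psi$. By linear algebra, there is $D_1=D+O(\delta)$ in $N^1(X)$ with $q^*D_1\in\operatorname{span}\Psi$. Then $q^*D_1$ differs from an element of $\Psi$ by a vector of norm $O(\delta)$ in $\operatorname{span}\Psi$. So $q^*(D_1+c\delta D^\circ)\in\Psi$ for a constant $c$ independent of $D$. The class $D_1+c\delta D^\circ$ lies in $\Eff(X)\cap\alpha^\perp$ and is within $O(\delta)$ of $D$.
\end{proof}

\subsection{Separation and descent}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Phi=\Eff(X)\cap\alpha^\perp$. If $v\in N_1(X)$ is nonnegative on $\Phi$, Proposition~\ref{prop:estimate} gives $D\cdot v\ge-c\|v\|\,D\cdot\alpha$ for every $D\in\Eff(X)$. So there is $r>0$ such that
\begin{equation}\label{eq:conical}
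v\ge0\text{ on }\Phi,\quad\|v\|\le r\quad\Longrightarrow\quad\alpha+v\in\NM(X).
\end{equation}

We claim that the open cone $\Amp(X)+\R_{\ge0}L$ meets the relative interior of $\Phi$. Otherwise some nonzero class $b$ is nonnegative on the open cone and nonpositive on $\Phi$. By \eqref{eq:dual}, $b\in B_L(X)$. By \eqref{eq:conical}, $\alpha-tb\in\NM(X)$ for small $t>0$. This contradicts \eqref{eq:negative}.

No ample class vanishes on $\alpha$. After rescaling, we thus obtain an ample $A$ with $L+A$ in the relative interior of $\Phi$. This divisor is positive on $B_L(X)\setminus\{0\}$ and nonnegative on $\NM(X)$. Hence
\[
\cC_L(X)\cap(L+A)^\perp=\NM(X)\cap(L+A)^\perp=\NM(X)\cap\Phi^\perp .
\]
This face contains $\alpha$, so it contains $F$. Conversely, if $u$ belongs to it, then $\alpha-tu\in\NM(X)$ for small $t>0$ by \eqref{eq:conical}, so $u\in F$. This proves (1).

Let $u\in\NM(X)$ satisfy $\|u-\alpha\|\le r/2$. Applying \eqref{eq:conical} to $2(u-\alpha)$ gives $2u-\alpha\in\NM(X)$. Since $2u=\alpha+(2u-\alpha)$, the class $u$ can span an extremal ray of $\NM(X)$ only if it is proportional to $\alpha$. Every nonzero point of $F$ lies in the relative interior of a negative face, so the same holds near each such point. By compactness of a slice, $F$ has finitely many extremal rays. This proves (2), except for rationality, which follows from (3).

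Apply (1) to the generalized lc pair $(Y,\Delta_Y,\bM)$. By Lemma~\ref{lem:scaling}, every negative extremal ray of $\cC_{L_Y}(Y)$ is a Mori fibre ray. The other extremal rays lie in $B_{L_Y}(Y)$. Now let $R$ be a negative extremal ray of $\cC_L(X)$. Lift a generator to $\NM(Y)$, and write the lift as a class in $B_{L_Y}(Y)$ plus finitely many classes on Mori fibre rays. By extremality, each term pushes forward into $R$. The first pushes forward to zero, so some Mori fibre ray maps onto $R$. The rational curves of Section~\ref{subsec:rays} complete the proof of (3).

Finally, $\cC_L(X)$ is the sum of its extremal rays. Those that are not negative lie in $B_L(X)$. The negative ones are spanned by integral classes, so there are at most countably many. This gives \eqref{eq:exact}.
\end{proof}

\section{Accumulation of rays and non-lc pairs}\label{sec:examples}

Both examples start from the same bundle. Let $T$ be a smooth projective surface with a very ample divisor $A$, and let $p:X_0=\PP(\cO_T\oplus\cO_T(A))\to T$. There are disjoint sections $S$ and $S_\infty\sim S+p^*A$. The divisor $S_\infty$ is semiample, big and $p$-ample, and
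\[
K_{X_0}=p^*K_T-S-S_\infty .
\]
A curve class on $X_0$ is determined by its pushforward to $T$ and its degree on $S$. For a nef class $z$ on $T$, the product $\tilde z=S_\infty\cdot p^*z$ is a nef curve class with $p_*\tilde z=z$ and $S\cdot\tilde z=0$.

Gongyo \cite[Section~5]{Gongyo12} used the pairs $(X_0,S)$ with $-K_T$ nef to show that weak log Fano plt pairs can have nonpolyhedral Mori cones. Over an abelian surface, $X_0$ is Cutkosky's threefold, whose round nef-curve cone is described in \cite[Example~4.9]{Lehmann12}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) The proof of Theorem~\ref{thm:main}(3) lifts each negative extremal ray to a negative extremal ray on $Y$. The slice $q^*H=1$ of $\NM(Y)$ is compact, since $q^*H$ is big. We may therefore assume that $X=Y$, and identify $\NM(X)$ with $\Nef(X)$. Suppose that distinct negative extremal rays converge to the ray of a class $\alpha$ with $L\cdot\alpha<0$. They are extremal in $\Nef(X)$.

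If $\alpha^2>0$, write $\alpha$ as an ample class plus an effective divisor. A class near $\alpha$ is nef exactly when it is nonnegative on the components of that divisor. So $\Nef(X)$ is polyhedral near $\alpha$, a contradiction. If $\alpha^2=0$, write $\alpha=b+\sum t_i[C_i]$ as in \eqref{eq:exact}. Some $t_i$ is positive, and then $\alpha\cdot C_i=0$. By the Hodge index theorem, $\alpha$ is proportional to $[C_i]$. This contradicts Theorem~\ref{thm:main}(2).

(2) Let $T$ be the blow-up of $\PP^2$ at the base points of a general pencil of cubics. Then $e=-K_T$ is the fibre class of an elliptic fibration whose fibres are all irreducible. By the Zariski decomposition and the Hodge index theorem, a pseudoeffective class orthogonal to $e$ is a multiple of $e$. The surface $T$ contains infinitely many $(-1)$-curves, so $\Nef(T)$ has infinitely many extremal rays.

Take $(X,\Delta)=(X_0,S)$. Then $-L=S_\infty+p^*e$ is big and semiample. Every $b\in B_L(X)$ satisfies $S_\infty\cdot b=p^*e\cdot b=0$. Hence $p_*b\in\R_{\ge0}e$, and $p_*b=0$ only if $b=0$.

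Let $z$ span an extremal ray of $\Nef(T)$ other than $\R_{\ge0}e$. Suppose that $\tilde z=b+u_1+u_2$ with $b\in B_L(X)$ and $u_i\in\NM(X)$. All three terms push forward to nef classes. So $p_*b=0$, whence $b=0$, and each $p_*u_i$ is proportional to $z$. Since $S\cdot\tilde z=0$, we also have $S\cdot u_i=0$. Thus $u_i$ is proportional to $\tilde z$, and $\tilde z$ spans an extremal ray of $\cC_L(X)$.

As $-L$ is big, $L$ is negative on all of $\NM(X)\setminus\{0\}$. It is therefore negative on these infinitely many rays and on their limits. For $n>3$, take the product with $\PP^{n-3}$. This replaces $\cC_L(X)$ by its direct sum with the ray of a line.

(3) Let $T$ be an abelian surface of Picard number at least three, and put
\[
L_0=K_{X_0}+(1+\epsilon)S\equiv-(1-\epsilon)S_\infty-\epsilon p^*A .
\]
Then $-L_0$ is ample. Let $\sigma:X\to X_0$ be the blow-up of a smooth curve in $S\cong T$ belonging to $|A|$. Let $E$ be the exceptional divisor and $S'$ the strict transform of $S$. For $\Delta=(1+\epsilon)S'+E$ we have
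\[
L=\sigma^*L_0+(1-\epsilon)E,\qquad L|_{S'}\equiv(1-2\epsilon)A .
\]
The non-lc locus is $S'$, and $L$ is ample on it. So its curves already lie in $B_L(X)$.

There are uncountably many rays of nef classes $z$ on $T$ with $z^2=0$. For such a $z\ne0$ and small $\delta>0$, the divisor
\[
D=\delta\sigma^*(S+p^*z)+(1-\epsilon-\delta)E
\]
is pseudoeffective, and $D-L=\sigma^*\bigl(-L_0+\delta(S+p^*z)\bigr)-\delta E$ is ample. So $D$ is positive on $B_L(X)\setminus\{0\}$. The face $\cC_L(X)\cap D^\perp$ thus consists of the nef classes orthogonal to $E$, $\sigma^*S$ and $\sigma^*p^*z$. By the Hodge index theorem on $T$, it is the ray spanned by $\sigma^*S_\infty\cdot\sigma^*p^*z$. The $L$-degree of this class is $-A\cdot z<0$. Distinct rays on $T$ give distinct negative extremal rays, and each of them would have to appear among the generators in \eqref{eq:exact}.
\end{proof}

\begin{thebibliography}{99}
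\bibitem{Araujo10} C.~Araujo, \emph{The cone of pseudo-effective divisors of log varieties after Batyrev}, Math. Z. \textbf{264} (2010), 179--193.
\bibitem{Batyrev92} V.~V.~Batyrev, \emph{The cone of effective divisors of threefolds}, Contemp. Math. \textbf{131}, Part 3, Amer. Math. Soc., 1992, 337--352.
\bibitem{Birkar19} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. (2) \textbf{190} (2019), 345--463.
\bibitem{Birkar21} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.
\bibitem{BCHM10} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.
\bibitem{BZ16} C.~Birkar and D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.
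\bibitem{Das20} O.~Das, \emph{Finiteness of log minimal models and nef curves on $3$-folds in characteristic $p>5$}, Nagoya Math. J. \textbf{239} (2020); arXiv:1711.10901.
\bibitem{Fujino11} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.
\bibitem{Gongyo12} Y.~Gongyo, \emph{On weak Fano varieties with log canonical singularities}, J. Reine Angew. Math. \textbf{665} (2012); arXiv:0911.0974.
\bibitem{Kollar96} J.~Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.
\bibitem{Lehmann12} B.~Lehmann, \emph{A cone theorem for nef curves}, J. Algebraic Geom. \textbf{21} (2012), 473--493.
\bibitem{Lehmann14} B.~Lehmann, \emph{On Eckl's pseudo-effective reduction map}, Trans. Amer. Math. Soc. \textbf{366} (2014); arXiv:1103.1073.
\bibitem{Lehmann15} B.~Lehmann, \emph{Numerical triviality and pullbacks}, J. Pure Appl. Algebra \textbf{219} (2015); arXiv:1109.4382.
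\bibitem{Rockafellar70} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{Wu26} J.~Wu, \emph{The exact nef-curve cone formula for dlt pairs}, arXiv:2611.34041.
\bibitem{Xu26} Z.~Xu, \emph{Free rational curves on singular Fano varieties}, arXiv:2611.30137.
\bibitem{Zhang06} Q.~Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.
\end{thebibliography}

\end{document}
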